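\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\db}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\Nak}{\geq_{\mathrm{Nak}}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\title[Injectivity with a curvature defect]{Koll\'ar's injectivity theorem with a curvature defect: the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

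\begin{abstract}
We prove a Koll\'ar type injectivity theorem for higher direct images in which semi-positivity is replaced by a sequence of metrics with curvature at least $-\varepsilon_j\omega$. The metrics may diverge. If squared $L^2$ norms grow at most like $A_j$, and at most like $B_j$ away from the zeros of the section, then injectivity holds as soon as $\liminf\varepsilon_jA_jB_j=0$. For all sequences with $A_j\geq B_j$ that violate this condition there is a counterexample. We give applications to nef line bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Our main result extends Fujino's relative version \cite[Theorem 1.1]{F} of the injectivity theorems of Koll\'ar \cite{K} and Enoki \cite{En} to sheaves that need not come from a semi-positive metric. We write $\Theta(h)$ for $\sqrt{-1}$ times the Chern curvature of $h$. We write $\cO(E,h)$ for the sheaf of holomorphic sections of $E$ that are locally square integrable for $h$. A real $(1,1)$-form $\gamma$ also stands for $\gamma\otimes\mathrm{Id}_E$. Manifolds are connected.

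\begin{thm}[Main Theorem]\label{main}
Let $(X,\omega)$ be a K\"ahler manifold of dimension $n$, and let $f\colon X\to Y$ be a proper surjection onto a complex variety. Let $E$ be a holomorphic vector bundle, and let $s$ be a nonzero holomorphic section of a line bundle $L$. Let $\cF\subset\cO(E)$ and $\cG\subset\cO(E\otimes L)$ be coherent subsheaves with $s\cF\subset\cG$.

For $j\geq1$, let $h_j$ and $g_j$ be hermitian metrics on $E$ and $L$, defined and smooth outside a nowhere dense analytic subset $Z_j$. Let $\varepsilon_j>0$ and $A_j,B_j\geq1$ be real numbers such that the following hold.
\begin{itemize}
\item[(i)] $\cO(E,h_j)=\cF$. There are smooth metrics $h_0$, $g_0$ on $X$ with $h_j\geq h_0$ and $g_j\geq g_0$. The functions $|s|_{g_j}$ are locally uniformly bounded.
\item[(ii)] $\Theta(h_j)\Nak-\varepsilon_j\omega$ on $X\setminus Z_j$.
\item[(iii)] $\Theta(h_j)-b\,\Theta(g_j)\Nak-\varepsilon_j\omega$ on $X\setminus Z_j$, where $b>0$ is independent of $j$.
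\item[(iv)] For all local sections $a$ of $\cF$ and $a'$ of $\cG$, every compact subset $K$ of their domain, and every $c>0$,
$$
\int_K|a|^2_{h_j}dV_\omega=O(A_j),\qquad
\int_{K\cap\{|s|_{g_j}>c\}}|a'/s|^2_{h_j}dV_\omega=O(B_j).
$$
\item[(v)] $\liminf_{j\to\infty}\varepsilon_jA_jB_j=0$.
\end{itemize}
Then
$$
\times s\colon R^qf_*(K_X\otimes\cF)\longrightarrow R^qf_*(K_X\otimes\cG)
$$
is injective for all $q\geq0$.
\end{thm}

Fujino's theorem is obtained from constant sequences of metrics, with $A_j=B_j=1$ and $\varepsilon_j=1/j$. For line bundles, Proposition \ref{rough} removes the smoothness assumption outside $Z_j$. For constant sequences that proposition gives the injectivity theorem of Zhou--Zhu \cite[Theorem 2.1]{ZZ}, which contains those of \cite{M18}, \cite{FM}, and \cite{M22}. Watanabe \cite[Theorem 1.6]{W} has recently treated singular Nakano semi-positive vector bundles on compact K\"ahler manifolds.

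Small curvature errors occur in these later papers and in \cite{CDM}. There they come from approximating a fixed semi-positive metric, and the norms of sections stay bounded. The new point in Theorem \ref{main} is that the norms may diverge, and the permitted rate is exact.

\begin{thm}[Optimality]\label{sharp}
Let $\varepsilon_j>0$ and $A_j\geq B_j\geq1$ be any sequences that violate {\rm(v)}. Then there are data on a surface $X$ satisfying {\rm(i)--(iv)}, with $g_j=g_0$ and $\cG=\cF\otimes L$, for which $\times s$ is not injective for $q=1$. Either one of the following can be required in addition:
\begin{itemize}
\item[(a)] $E$ is a line bundle and $L$ is trivial;
\item[(b)] $X$ is projective, $Y$ is a point, and $\cF=\cO(E)$.
\end{itemize}
\end{thm}

When $g_j=g_0$ and $\cG=\cF\otimes L$, as in \cite{F}, one can always take $B_j\leq A_j$. In that setting, therefore, (v) is the necessary and sufficient condition on the three sequences.

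On a compact manifold the negative part of the curvature only has to be small on average. Errors of this kind appear in \cite{W}, for metrics increasing to a semi-positive one.

\begin{thm}[Averaged defect]\label{average}
In Theorem \ref{main}, let $Y$ be a point, and allow the $\varepsilon_j$ to be uniformly bounded non-negative measurable functions. Replace the first estimate in {\rm(iv)} and condition {\rm(v)} by
$$
\int_K\varepsilon_j|a|^2_{h_j}dV_\omega=O(D_j),\qquad\liminf_{j\to\infty}D_jB_j=0,
$$
where the $D_j$ are positive numbers. Then the conclusion still holds.
\end{thm}

We turn to applications. Part (2) of the next corollary extends the hard Lefschetz theorems of \cite{T} and \cite{DPS}.

\begin{cor}[Torsion-freeness and hard Lefschetz]\label{tf}
Let $f$, $E$, $\cF$, and $h_j$ be as in Theorem \ref{main}. Assume $h_j\geq h_0$, $\cO(E,h_j)=\cF$, condition {\rm(ii)}, and the first estimate in {\rm(iv)}.
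\begin{itemize}
\item[(1)] If $\liminf\varepsilon_jA_j^2=0$, then every $R^qf_*(K_X\otimes\cF)$ is torsion-free.
\item[(2)] If $\liminf\varepsilon_jA_j=0$, then
$\omega^q\wedge\cdot\,\colon f_*(\Omega_X^{n-q}\otimes\cF)\to R^qf_*(K_X\otimes\cF)$
is surjective for every $q$.
\end{itemize}
\end{cor}

The condition in (1) is optimal by Example \ref{ex1}. The next corollary involves no sequences. It shows that for a nef line bundle the multiplier ideal can be dropped in a borderline case. We call $F$ \emph{nef} if, for every compact set $K$ and every $\varepsilon>0$, it has a smooth metric with curvature at least $-\varepsilon\omega$ on $K$.

\begin{cor}[Nef line bundles]\label{nef}
Let $f$, $L$, and $s$ be as in Theorem \ref{main}, and let $g$ be a smooth metric on $L$. Let $E$ be a Nakano semi-positive vector bundle. Let $F$ be a nef line bundle with a singular metric $h_F$ such that $\Theta(h_F)\geq0$ and $\Theta(h_F)\geq b\,\Theta(g)$ as currents, for some $b>0$. Assume that $\cJ(h_F)$ is trivial outside $\{s=0\}$, and that, writing $h_F=e^{-\varphi}$, we have locally
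\begin{equation}\label{pole}
\int e^{-(1-\delta)\varphi}dV_\omega=O(1/\delta)\qquad(\delta\to0^+).
\end{equation}
Then $\times s\colon R^qf_*(K_X\otimes E\otimes F)\to R^qf_*(K_X\otimes E\otimes F\otimes L)$ is injective for all $q$.
\end{cor}

Condition \eqref{pole} holds if $\varphi$ has the singularities of a simple normal crossing plt boundary $S+\Delta$, where $S$ is the reduced part. The corollary then applies when $S\subset\{s=0\}$. In particular, $R^qf_*(K_X\otimes E\otimes F)$ is torsion-free if $f(S)\neq Y$. The injectivity theorems for log canonical pairs in \cite{CP}, \cite{CCM}, and \cite{QSZ} exclude this situation, since they assume that $\{s=0\}$ contains no lc center. Nefness cannot be omitted: for the blow-up $f$ of a point of $\mathbb C^2$ with exceptional curve $S$, we have $R^1f_*(K_X\otimes\cO_X(S))\simeq\mathbb C$.

Our method does not settle the following.

\begin{problem}
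Does Corollary \ref{nef} hold if the integrals in \eqref{pole} are only assumed to be finite? Does Theorem \ref{average} hold when $\dim Y>0$?
\end{problem}

Section \ref{s2} contains the analytic tools. In Section \ref{s3} we prove Theorem \ref{main}. We represent a class by $\omega^q\wedge v_j$ with $v_j$ almost holomorphic, replace $v_j$ by a holomorphic form, and show that these holomorphic forms tend to zero if the class is killed by $s$. The use of $v_j$ goes back to \cite{En}, \cite{T}, and \cite{DPS}. Weights depending on $|s|$ are used in \cite{O} and \cite{F}, and uniform estimates through the \v Cech complex in \cite{M18} and \cite{M22}. Section \ref{s4} treats arbitrary singularities, Theorem \ref{average}, the corollaries, and restriction to open subsets. Section \ref{s5} proves Theorem \ref{sharp} and applies our results to a nef bundle that is not semi-positive.

\section{Preliminaries}\label{s2}

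A metric is \emph{generically smooth} if it is defined and smooth outside a nowhere dense closed analytic subset $Z$. We always assume $h\geq h_0$ for some smooth metric $h_0$. Then a $\db$-equation between $L^2$ forms that holds outside $Z$ holds everywhere \cite[Lemme 6.9]{D82}. We often omit $dV_\omega$ from integrals.

\begin{say}[Holomorphically convex manifolds]\label{frechet}
Let $f\colon V\to W$ be a proper map to a Stein space, and let $\mathcal S$ be a coherent sheaf on $V$. Then $H^q(V,\mathcal S)\simeq\Gamma(W,R^qf_*\mathcal S)$ as topological vector spaces \cite[Lemma II.1]{P}. Hence these are Fr\'echet spaces, and the \v Cech coboundary maps of a countable Stein cover have closed image. If $\mathcal S$ is a subsheaf of a locally free sheaf, the topology on its sections is that of locally uniform convergence.

We use the open mapping theorem in the following form. If a continuous linear map of Fr\'echet spaces has closed image, then every null sequence in the image is the image of a null sequence.
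\end{say}

\begin{say}[Smooth forms]
For a coherent subsheaf $\cF\subset\cO(E)$, let $A^{p,q}(V,\cF)$ be the space of forms on $V$ that are locally finite sums $\sum\alpha_i\otimes a_i$. Here the $\alpha_i$ are smooth $(p,q)$-forms and the $a_i$ are sections of $\cF$. Since smooth functions are flat over $\cO_X$ \cite[Chapter VI]{Mal}, the complex $A^{p,\bullet}(V,\cF)$ computes $H^\bullet(V,\Omega^p_X\otimes\cF)$.
\end{say}

\begin{lem}\label{uniform}
Let $\lambda_j\geq0$ be measurable functions. Assume that $\int_K\lambda_j|a|^2_{h_j}=O(1)$ for each local section $a$ of $\cF$ and each compact subset $K$ of its domain. Then, for $K$ compact in an open set $U$, there are a compact set $K'\subset U$ and a constant $C$ with
$$
\int_K\lambda_j|x|^2_{h_j}\leq C\sup_{K'}|x|^2_{h_0}
$$
for all $j$ and all $x\in H^0(U,\Omega_X^p\otimes\cF)$.
\end{lem}

\begin{proof}
On a small Stein open set, write $x=\sum c_ia_i$ with fixed generators $a_i$. By the open mapping theorem, the $c_i$ can be chosen bounded on a given compact subset by a constant times the supremum of $|x|_{h_0}$ on a larger one. Finitely many such compact subsets cover $K$.
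\end{proof}

\begin{lem}[Local $L^2$ estimate]\label{hor}
Let $U$ be a Stein open subset of a ball of radius $R\leq1$ in $\mathbb C^n$. Let $h$ be a generically smooth metric near $\overline U$ with $\Theta(h)\Nak-C_0\ii\partial\db|z|^2$. Then every $\db$-closed $E$-valued $L^2$ form $x$ on $U$ of type $(p,q)$, $q\geq1$, can be written as $\db y$ with $\|y\|_h\leq CR\|x\|_h$. The constant $C$ depends only on $n$ and $C_0$.
\end{lem}

\begin{proof}
Working componentwise, we may assume $p=n$. Center the ball at $0$. Apply the $L^2$ estimate of \cite[Th\'eor\`eme 4.1]{D82} to $he^{-(C_0+R^{-2})|z|^2}$ on $U\setminus Z$, which has a complete K\"ahler metric by \cite[Th\'eor\`eme 1.5]{D82}.
\end{proof}

Consequently, the $(p,\bullet)$-forms $x$ with $x$ and $\db x$ locally $L^2$ for $h$ form a fine resolution of $\Omega^p_X\otimes\cO(E,h)$.

\begin{say}[Almost holomorphic representatives]
Let $1\leq q\leq n$ and $p=n-q$. Every $E$-valued $(n,q)$-form is $\omega^q\wedge v$ for a unique $(p,0)$-form $v$. Its Hodge star is $q!\,v$ up to a constant of modulus one. The minimization in the next proof is a variant of the approximate solutions in \cite[Proposition 3.12]{D16}.
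\end{say}

\begin{prop}\label{rep}
Let $V\Subset X$ be a holomorphically convex open subset of a K\"ahler manifold, and let $h$ be a generically smooth metric on $E$, smooth outside $Z$. Assume that
$$
\Theta(h)\Nak\sum_{k=0}^N\ii\partial\sigma_k\wedge\overline{\partial\sigma_k}-\varepsilon\omega\quad\text{on }V\setminus Z,
$$
where the $\sigma_k$ are smooth complex functions on $V\setminus Z$ and $\varepsilon\geq0$ is a bounded measurable function. Let $u$ be a $\db$-closed $E$-valued $L^2$ form of type $(n,q)$ on $V$, and let $\tau>0$. Then there is an $L^2$ form $v$ of type $(p,0)$ with the following properties, where
$$
\eta^2=\tau\|u\|^2+q\int_V\varepsilon|\omega^q\wedge v|^2.
$$
\begin{itemize}
\item[(1)] $u-\omega^q\wedge v=\db a$ for an $L^2$ form $a$, and $\|\omega^q\wedge v\|\leq\|u\|$.
\item[(2)] $\|\db v\|\leq\eta$.
\item[(3)] Let $\lambda$ be a smooth real function on $V\setminus Z$ with $\partial\lambda=\sum\lambda_k\partial\sigma_k$. Let $w$ be a smooth $E$-valued $(n,q-1)$-form on $V\setminus Z$ with $\lambda\db w\in L^2$. Then
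$$
|\lla\lambda\db w,\omega^q\wedge v\rra|\leq2\eta\,\Big\|\Big(\lambda^2+\sum|\lambda_k|^2\Big)^{1/2}w\Big\|.
$$
\end{itemize}
\end{prop}

\begin{proof}
By \cite[Th\'eor\`eme 1.5]{D82}, $V\setminus Z$ has a complete K\"ahler metric $\omega'$. Put $\omega_\delta=\omega+\delta\omega'$ for $\delta>0$. On $(n,\bullet)$-forms the associated norms satisfy $\|\cdot\|_\delta\leq\|\cdot\|$ on every measurable set.

Let $a_\delta$ minimize $\|u-\db a\|^2_\delta+\tau\|a\|^2_\delta$ over the domain of $\db$, and let $m_\delta$ be the minimum. If $m$ is the corresponding minimum for $\omega$, then $m_\delta\leq m\leq\|u\|^2$. The form $u_\delta=u-\db a_\delta$ satisfies $\db u_\delta=0$ and $\db^*u_\delta=\tau a_\delta$. Thus $\|\db^*u_\delta\|^2_\delta\leq\tau\|u\|^2$.

Let $\iota_k$ be the pointwise adjoint of $\overline{\partial\sigma_k}\wedge\cdot\,$. Nakano's identity, the density of compactly supported forms for a complete metric, and $\omega\leq\omega_\delta$ give
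\begin{equation}\label{bochner}
\|\db(*_\delta u_\delta)\|_\delta^2+\sum_k\|\iota_ku_\delta\|^2_\delta
\leq\tau\|u\|^2+q\int\varepsilon|u_\delta|^2_\delta\,dV_{\omega_\delta}.
\end{equation}

Along a sequence $\delta\to0$, the pairs $(u_\delta,a_\delta)$ converge weakly on compact subsets of $V\setminus Z$ to a pair $(u_0,a)$ with $u_0=u-\db a$. Lower semicontinuity gives
$$
m\leq\|u_0\|^2+\tau\|a\|^2\leq\liminf m_\delta\leq\limsup m_\delta\leq m.
$$
Each of the two summands is lower semicontinuous, so $\|u_\delta\|_\delta\to\|u_0\|$. Write $u_0=\omega^q\wedge v$. Then (1) holds. Apply lower semicontinuity once more, with the weight $\sup\varepsilon-\varepsilon$. It shows that the upper limit of the right side of \eqref{bochner} is at most $\eta^2$. This proves (2).

For (3) we may assume that the right side is finite. Integrate by parts, using exhausting cut-off functions whose differentials tend to zero uniformly for $\omega_\delta$. We obtain
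$$
\lla\lambda\db w,u_\delta\rra_\delta=\lla\lambda w,\db^*u_\delta\rra_\delta-\sum_k\lla\bar\lambda_kw,\iota_ku_\delta\rra_\delta.
$$
The left side tends to $\lla\lambda\db w,u_0\rra$. Indeed, $\|u_\delta\|_\delta$ is bounded, and the norm of $\lambda\db w$ outside a large compact subset of $V\setminus Z$ is small uniformly in $\delta$. Now (3) follows from the Cauchy--Schwarz inequality and \eqref{bochner}.
\end{proof}

\begin{say}[Equisingular approximation]\label{dps}
We recall \cite[Theorem 2.3 and Remark 2.5]{DPS}. See \cite[Section 2]{MQZ} for this formulation and for its use on relatively compact sets. Let $\varphi$ be quasi-psh with $\ii\partial\db\varphi\geq\gamma$, where $\gamma$ is continuous. On a relatively compact open set there are quasi-psh functions $\varphi_k$ decreasing to $\varphi$ such that:
\begin{itemize}
\item $\varphi_k$ is smooth outside an analytic subset, and $\cJ(e^{-\varphi_k})=\cJ(e^{-\varphi})$;
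\item $\ii\partial\db\varphi_k\geq\gamma-o(1)\omega$;
\item for every $t>0$, $\int(e^{-t\varphi}-e^{-t\varphi_k})$ is finite for large $k$ and tends to $0$.
\end{itemize}
\end{say}

\section{Proof of the main theorem}\label{s3}

\begin{say}[Setting]\label{setting}
Until \ref{pf}, $X$ is a holomorphically convex K\"ahler manifold and $f\colon X\to Y$ is its Remmert reduction. The metrics $h_j\geq h_0$ are smooth outside $Z_j$, with $\cO(E,h_j)=\cF$ coherent. Numbers $B_j\geq1$ are given.

Fix $1\leq q\leq n$, put $p=n-q$, and fix a $\db$-closed form $u\in A^{n,q}(X,\cF)$. Let $W\Subset Y$ be a connected Stein open set and put $V=f^{-1}(W)$. Choose holomorphic functions $y_1,\dots,y_N$ on $Y$ that embed a neighborhood of $\overline W$. We regard functions on $Y$ also as functions on $X$. We assume
\begin{equation}\label{curv}
\Theta(h_j)\Nak\ii\partial\sigma_j\wedge\db\sigma_j+\sum_k\ii dy_k\wedge d\bar y_k-\varepsilon_j\omega
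\end{equation}
on $V\setminus Z_j$. Here $\sigma_j$ is a smooth real function on $V\setminus Z_j$, and the $\varepsilon_j$ are uniformly bounded. The middle term costs nothing, since it is produced by multiplying every $h_j$ by $e^{-\sum|y_k|^2}$.

Let
$$
\ell=\omega^q\wedge\cdot\,\colon H^0(V,\Omega^p_X\otimes\cF)\to H^q(V,K_X\otimes\cF).
$$
This map is induced by a morphism of coherent sheaves on $W$. Hence it is continuous and has closed image. A sequence $x_j$ in a Fr\'echet space is called \emph{negligible} if $\sqrt{B_j}\,x_j\to0$. A sequence of forms $r_j$ on an open set is called \emph{small} if $\sqrt{B_j}\,\|r_j\|_{h_j}\to0$. Since $h_j\geq h_0$, a small sequence of holomorphic forms is negligible.
\end{say}

\begin{defn}
Let $0<t_j\leq1$. A sequence of $(p,0)$-forms $v_j$ on $V$, with $v_j$ square integrable for $h_j$, is \emph{almost harmonic with factors $t_j$} if:
\begin{itemize}
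\item $\omega^q\wedge v_j$ is $\db$-closed and represents $t_j[u]$;
\item there are $\eta_j$ with $\eta_j^2B_j\to0$ such that (2) and (3) of Proposition \ref{rep} hold for $v_j$, $h_j$, $\eta_j$, and the functions $\sigma_j,y_1,\dots,y_N$.
\end{itemize}
\end{defn}

Fix such a sequence. Choose a locally finite cover $\mathcal U=\{U_\alpha\}$ of $V$ by coordinate balls, each relatively compact in a larger coordinate ball $U'_\alpha\subset V$. Lemma \ref{hor} applies on every finite intersection of the $U_\alpha$, with a constant independent of $j$.

\begin{prop}\label{holo}
There are $G_j\in H^0(V,\Omega^p_X\otimes\cF)$ and $t'_j\in\mathbb C$ such that
$$
\ell(G_j)=t'_j[u],\qquad t'_j-t_j\to0.
$$
Moreover, on each $U_\alpha$ we have $v_j-G_j=r_{j\alpha}+x_{j\alpha}$, where $r_{j\alpha}$ is small and $x_{j\alpha}$ is negligible in $H^0(U_\alpha,\Omega^p_X\otimes\cF)$.
\end{prop}

\begin{proof}
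\emph{Step 1.} The sequence $\db v_j$ is small. By Lemma \ref{hor} there are small forms $r_{j\alpha}$ on $U_\alpha$ with $\db r_{j\alpha}=\db v_j$. Then $\{v_j-r_{j\alpha}\}_\alpha$ is a $0$-cochain of $\Omega^p_X\otimes\cF$ with negligible coboundary. By \ref{frechet}, there is a negligible $0$-cochain $\{x_{j\alpha}\}_\alpha$ with the same coboundary. The forms $v_j-r_{j\alpha}-x_{j\alpha}$ glue to a section $G_j$.

\emph{Step 2.} We show that $t_j[u]-\ell(G_j)$ is negligible. This class is represented by $\omega^q\wedge e_j$, where $e_j=v_j-G_j$.

Let $D$ denote the total differential of the \v Cech--Dolbeault complex. On the cover $\{U'_\alpha\}$, write $\omega^q=\Omega+D\Xi$. Here $\Omega$ is a \v Cech $q$-cocycle of holomorphic $q$-forms and $\Xi$ is a cochain of smooth forms. Their components are bounded on the intersections of the $U_\alpha$. Since $e_j$ is globally defined and $\db e_j=\db v_j$, we have
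$$
\omega^q\wedge e_j=\Omega\wedge e_j\pm\Xi\wedge\db v_j+D(\Xi\wedge e_j)
$$
in the complex built from the $L^2$ resolution for $h_j$. On $U_{\alpha_0}\cap\dots\cap U_{\alpha_q}$ substitute $e_j=x_{j\alpha_q}+r_{j\alpha_q}$. This shows that our class is represented by a total cocycle $P_j+Q_j$. Here $P_j\in C^q(\mathcal U,K_X\otimes\cF)$ is negligible, and every component of $Q_j$ is small.

Suppose that $Q_j$ vanishes in \v Cech degrees less than $k$, where $k<q$. Then its component of \v Cech degree $k$ is $\db$-closed. By Lemma \ref{hor}, we can remove that component by subtracting $Dz_j$, where $z_j$ is a small cochain. The new $Q_j$ is still small. After $q$ steps, $Q_j$ lies in \v Cech degree $q$. It is then holomorphic, and hence negligible in $C^q(\mathcal U,K_X\otimes\cF)$. This proves the claim.

\emph{Step 3.} The map $(G,t)\mapsto\ell(G)-t[u]$ has closed image, because $\ell$ does. By Step 2 and \ref{frechet}, we can move $(G_j,t_j)$ into its kernel by a negligible correction. We absorb the correction of $G_j$ in $x_{j\alpha}$.
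\end{proof}

Let $\cK\subset f_*(\Omega^p_X\otimes\cF)$ be the inverse image of the subsheaf $\cO_Y[u]$ of $R^qf_*(K_X\otimes\cF)$ under $\omega^q\wedge\cdot\,$. It is coherent, and the $G_j$ are sections of it over $W$. Choose a smooth dense Zariski open subset $W^\circ\subset W$ over which:
\begin{itemize}
\item $f$ is a submersion;
\item $f_*(\Omega^p_X\otimes E)$ commutes with base change;
\item $\cK$ and $f_*(\Omega^p_X\otimes E)/\cK$ are locally free.
\end{itemize}
The fibers over $W^\circ$ are connected manifolds. So a local frame of $\cK$ over $W^\circ$ stays linearly independent on every non-empty open subset of a fiber.

\begin{prop}\label{vanish}
Let $\chi\colon\mathbb R\to[0,1]$ be smooth with bounded derivative. Put $\rho_j=\chi(\sigma_j)$ and $T_j=\{\rho_j>0\}$. Let $U\subset V$ be open. Assume the following.
\begin{itemize}
\item[(a)] $\int_{K\cap T_j}|a|^2_{h_j}=O(B_j)$ for all local sections $a$ of $\cF$ and compact subsets $K$ of their domain.
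\item[(b)] There is a form $w$, smooth on every $V\setminus Z_j$, with $\db w=u$ on $T_j$ and $\int_{K\cap T_j}|w|^2_{h_j}=O(B_j)$ for all compact $K\subset V$.
\item[(c)] $\rho_j=1$ on $U\setminus N_j$, where $\operatorname{vol}(N_j)(1+\|v_j\|^2_{h_0})\to0$.
\end{itemize}
Then $G_j\to0$ locally uniformly on $f^{-1}(W^\circ\cap f(U))$.
\end{prop}

\begin{proof}
Put $m=\dim Y$. Take a point of $U$ over $W^\circ$, and shrink $U$ to a relatively compact neighborhood of it on which $f$ is a coordinate projection. Take small concentric balls $W_0\Subset W_1$ of radius at most $1$ around its image, in coordinates chosen among the $y_k$. Let $e_1,\dots,e_l$ be a frame of $\cK$ on $W_1$. Write $G_j=\sum_kc_{jk}e_k$, where $c_j=(c_{jk})_k$ is holomorphic on $W_1$.

If $W_0$ is small, linear independence on the fibers and Fubini's theorem give
\begin{equation}\label{lower}
\int_{B}|c_j|^2\leq C\int_{U\cap f^{-1}(B)}|G_j|^2_{h_0}
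\end{equation}
for every ball $B\subset W_0$.

By the definition of $\cK$, on $f^{-1}(W_1)$ we have $\omega^q\wedge e_k=\mu_ku+\db b_k$. Here $\mu_k\in\cO(W_1)$ and $b_k\in A^{n,q-1}(f^{-1}(W_1),\cF)$. Put
$$
w_j=\sum_kc_{jk}(\mu_kw+b_k).
$$
Then $\db w_j=\omega^q\wedge G_j$ on $T_j$. By (a) and (b), for every ball $B\subset W_0$,
\begin{equation}\label{wj}
\int_{T_j\cap f^{-1}(B)}|w_j|^2_{h_j}\leq CB_j\sup_B|c_j|^2.
\end{equation}

Let $B=B(y,r)\subset W_0$. Choose a cut-off function $0\leq\kappa\leq1$ with compact support in $B$, equal to $1$ on $B(y,r/2)$, and with $|d\kappa|\leq C/r$. Put $\lambda=\kappa\rho_j$. Then
$$
\partial\lambda=\kappa\chi'(\sigma_j)\partial\sigma_j+\rho_j\sum_k\frac{\partial\kappa}{\partial y_k}dy_k.
$$
The coefficients are $O(1/r)$. They vanish outside $T_j\cap f^{-1}(B)$, since $\chi'=0$ wherever $\chi=0$.

From now on, $o(1)$ denotes a null sequence independent of $y$ and $r$. Apply Proposition \ref{rep}(3) to $w_j$, cut off outside $f^{-1}(W_0)$. Together with \eqref{wj} and $\eta_j^2B_j\to0$, it gives
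$$
\Big|\int\lambda\langle G_j,v_j\rangle_{h_j}\Big|\leq o(1)\,r^{-1}\sup_B|c_j|.
$$
Proposition \ref{holo}, assumption (a), and Lemma \ref{uniform} give $\int\lambda|G_j-v_j|^2_{h_j}\leq o(1)$. Since $|G|^2\leq2\operatorname{Re}\langle G,v\rangle+|G-v|^2$, we obtain
$$
\int\lambda|G_j|^2_{h_j}\leq o(1)\big(r^{-1}\sup_B|c_j|+1\big).
$$

By Proposition \ref{holo}, $G_j-v_j\to0$ locally in $L^2$ for $h_0$. Thus $\sup_U|G_j|^2_{h_0}\leq C(1+\|v_j\|^2_{h_0})$, and (c) gives $\int_{U\cap N_j}|G_j|^2_{h_0}\to0$. Now \eqref{lower} for $B(y,r/2)$ and the mean value inequality yield
\begin{equation}\label{quadratic}
r^{2m}|c_j(y)|^2\leq o(1)\big(r^{-1}\sup_{B(y,r)}|c_j|+1\big).
\end{equation}

Let $d(y)$ be the distance from $y$ to $\partial W_0$, and put
$$
M_j=\sup_{y\in W_0}d(y)^{2m+1}|c_j(y)|<\infty.
$$
Take $r=d(y)/2$, so that $\sup_{B(y,r)}|c_j|\leq r^{-2m-1}M_j$. Multiplying \eqref{quadratic} by $r^{2m+2}$ and taking the supremum over $y$, we get $M_j^2\leq o(1)(M_j+1)$. Hence $M_j\to0$, which proves the proposition. If $m=0$, the same argument applies with $\kappa=r=1$ and $M_j=|c_j|$.
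\end{proof}

\begin{say}[Proof of Theorem \ref{main}]\label{pf}
For later use, we assume $g_j\geq g_0$ only outside a set $N_j$ of volume at most $\varepsilon_j$. The case $q=0$ is clear, so let $1\leq q\leq n$. Passing to a subsequence, we have $\varepsilon_jA_jB_j\to0$.

Replace $X$ by a connected component of the inverse image of a small Stein open subset of $Y$. It suffices to prove that $\times s$ is injective on $H^q(X,K_X\otimes\cF)$. We may now take $f$ to be the Remmert reduction. After multiplying $s$ by a constant, we have $|s|_{g_j}\leq1$. Enlarge $Z_j$ so that it contains $\{s=0\}$.

Put $\sigma_j=2\sqrt b\,|s|_{g_j}$. Outside $Z_j$, writing $|s|=|s|_{g_j}$, we have
$$
\Theta(h_je^{-b|s|^2})=(1-|s|^2)\Theta(h_j)+|s|^2\big(\Theta(h_j)-b\,\Theta(g_j)\big)+\ii\partial\sigma_j\wedge\db\sigma_j.
$$
Choose $W$, $V$, and the $y_k$ as in \ref{setting}, and replace $h_j$ by $h_je^{-b|s|^2-\sum|y_k|^2}$. By (ii) and (iii), inequality \eqref{curv} holds. Conditions (i) and (iv) are preserved, with a smaller $h_0$.

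Let $u\in A^{n,q}(X,\cF)$ represent a class in the kernel. Then $su=\db w'$ for some $w'\in A^{n,q-1}(X,\cG)$. By (iv), $\int_V|u|^2_{h_j}=O(A_j)$. Proposition \ref{rep} with $\tau=\varepsilon_j$ gives forms $v_j$ with
$$
\eta_j^2=O(\varepsilon_jA_j),\qquad\|v_j\|^2_{h_0}=O(A_j).
$$
So $(v_j)$ is almost harmonic with factors $t_j=1$. Let $G_j$ and $t'_j\to1$ be as in Proposition \ref{holo}.

Given $c>0$, choose $\chi$ so that $\rho_j=0$ where $|s|_{g_j}\leq c$ and $\rho_j=1$ where $|s|_{g_j}\geq2c$. We check the hypotheses of Proposition \ref{vanish}.
\begin{itemize}
\item Condition (a) is the second estimate in (iv) for $a'=sa$.
\item Condition (b) follows from the same estimate, with $w=w'/s$.
\item Condition (c) holds for $U=V\cap\{|s|_{g_0}>2c\}$, because $\varepsilon_jA_j\to0$.
\end{itemize}

The sequence $G_j$ does not depend on $c$. Hence $G_j\to0$ locally uniformly on $f^{-1}(W^\circ)\setminus\{s=0\}$. The complement of this set in $V$ is analytic and nowhere dense. By the maximum principle, $G_j\to0$ locally uniformly on $V$. Therefore $t'_j[u]=\ell(G_j)\to0$. Since $H^q(V,K_X\otimes\cF)$ is Hausdorff, $[u]|_V=0$.

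The sets $W$ cover $Y$, so $[u]=0$ by \ref{frechet}. \qed
\end{say}

\section{Corollaries and applications}\label{s4}

We first allow arbitrary singularities in a line bundle factor.

\begin{prop}\label{rough}
Theorem \ref{main} also holds in the following situation. We have $E=E'\otimes F$ and $h_j=h'h_{F,j}$, where $(E',h')$ is a smooth Nakano semi-positive vector bundle and $F$ is a line bundle. The metrics $h_{F,j}$ and $g_j$ have arbitrary quasi-psh weights. Conditions {\rm(ii)} and {\rm(iii)} are replaced by the inequalities of currents
$$
\Theta(h_{F,j})\geq-\varepsilon_j\omega,\qquad\Theta(h_{F,j})-b\,\Theta(g_j)\geq-\varepsilon_j\omega.
$$
\end{prop}

\begin{proof}
The problem is local on $Y$. So we may work on a relatively compact open set and assume $|s|_{g_j}\leq1$. Write $h_{F,j}=k_0e^{-\varphi}$, where the smooth metric $k_0$ is independent of $j$ and $\varphi\leq0$. We fix $j$ and construct generically smooth substitutes for $h_{F,j}$ and $g_j$.

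Put $\varphi'=\varphi+b\log|s|^2_{g_j}$. Then $\varphi'\leq\varphi$ and $\Theta(k_0e^{-\varphi'})\geq-\varepsilon_j\omega$. In particular $\varphi'$ has a quasi-psh representative. So does $\varphi'-b\log|s|^2_{g_0}$, which is therefore bounded above. With $t=1+1/b$ we get
$$
|s|_{g_0}^{-2}e^{-\varphi}\leq C_je^{-t\varphi'}.
$$

Let $\varphi_k$ and $\varphi'_k$ be the approximations from \ref{dps}, and put $S_k=\{\varphi'_k>\varphi'+1\}$. The last property in \ref{dps} gives $\int_{S_k}e^{-t\varphi'}\to0$. Hence, for large $k$,
\begin{equation}\label{bad}
\int_{S_k}|s|_{g_0}^{-2}e^{-\varphi}\leq1.
\end{equation}
Define generically smooth metrics $\tilde h$ on $F$ and $\tilde g$ on $L$ by
$$
\tilde\varphi=\log(e^{\varphi_k}+e^{\varphi'_k}),\qquad
\tilde h=k_0e^{-\tilde\varphi},\qquad
|s|^{2b}_{\tilde g}=e^{\varphi'_k-\tilde\varphi}\leq1.
$$
For large $k$ they have the following properties.

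\emph{Curvature.} Outside an analytic set, both $\Theta(\tilde h)$ and $\Theta(\tilde h)-b\,\Theta(\tilde g)=\Theta(k_0e^{-\varphi'_k})$ are at least $-2\varepsilon_j\omega$.

\emph{Multiplier ideal.} We have $\tilde\varphi\geq\varphi$ everywhere, and $\tilde\varphi\leq\varphi_k+\log(1+e)$ outside $S_k$. With \eqref{bad}, this gives $\cJ(\tilde h)=\cJ(h_{F,j})$.

\emph{Growth.} We have $\tilde h\leq h_{F,j}$, and $|s|^{2b}_{\tilde g}\leq e|s|^{2b}_{g_j}$ outside $S_k$. With \eqref{bad}, this shows that (iv) is preserved.

\emph{Lower bounds.} As $k\to\infty$, $\tilde\varphi$ decreases to a function that is at most $\varphi+\log2$. By upper semicontinuity, $\tilde h\geq k_0/3$ for large $k$. Also, $\tilde g$ converges almost everywhere to a metric that is at least $2^{-1/b}g_j$. So for large $k$ we have $\tilde g\geq3^{-1/b}g_0$ outside a set of volume at most $\varepsilon_j$.

Choosing a large $k$ for each $j$, we are in the situation of \ref{pf}.
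\end{proof}

\begin{proof}[Proof of Theorem \ref{average}]
We may assume $D_jB_j\to0$. Proceed as in \ref{pf}, with $V=X$ and $N_j$ of measure zero. Apply Proposition \ref{rep} with $\tau$ so small that $\tau\|u\|^2_{h_j}\leq D_j$. Then
$$
\eta_j^2\leq D_j+C\int\varepsilon_j|v_j|^2_{h_j}.
$$

Using finitely many fixed charts, cover $X$ by balls of radius $R/2$ whose doubles have overlap bounded independently of $R$. On each double ball, Lemma \ref{hor} writes $v_j$ as the sum of a section of $\Omega^p_X\otimes\cF$ and an error. The norm of the error is at most $CR$ times that of $\db v_j$ on that ball. Apply Lemma \ref{uniform}, with $\lambda_j=\varepsilon_j/D_j$, to the holomorphic parts. Since the $\varepsilon_j$ are uniformly bounded, we get
$$
\int\varepsilon_j|v_j|^2_{h_j}\leq CR^2\eta_j^2+C_RD_j(\|v_j\|^2_{h_0}+\eta_j^2),
$$
with $C$ independent of $R$. Fix a small $R$. Since $D_j\to0$, it follows that $\eta_j^2\leq CD_j(1+\|v_j\|^2_{h_0})$ for large $j$.

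Put $t_j=(1+\|v_j\|^2_{h_0})^{-1/2}$. Then $(t_jv_j)$ is almost harmonic with factors $t_j$. As in \ref{pf}, the associated forms $G_j$ tend to zero on $X$. Thus $t_j\|v_j\|_{h_0}\to0$, and so $t_j\to1$. Finally, $t'_j[u]=\ell(G_j)\to0$ gives $[u]=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tf}]
Both statements are local on $Y$. For (1), take $L$ trivial with the flat metric, $\cG=\cF$, and $B_j=A_j$. Let $s$ be the pull-back of a local function on $Y$ that is not a zero divisor. Then $\times s$ is injective by \ref{pf}.

For (2), take $B_j=1$ and $\sigma_j=0$ in \ref{setting}. For any $u$, Propositions \ref{rep} and \ref{holo} give, along a subsequence, $\ell(G_j)=t'_j[u]$ with $t'_j\to1$. So $[u]|_V$ lies in the image of $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nef}]
Work on a relatively compact open set, and fix a smooth metric $k_0$ on $F$. Choose smooth metrics $k_j$ with $\Theta(k_j)\geq-\omega/j$. Then choose $0<\delta_j\leq1/(2j)$ so small that $1/2\leq(k_j/k_0)^{\delta_j}\leq2$. Put
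$$
h_{F,j}=h_F^{1-\delta_j}k_j^{\delta_j},\qquad g_j=g.
$$
The curvature conditions of Proposition \ref{rough} hold with $\varepsilon_j=\delta_j/j$ and with $b/2$ in place of $b$. The $h_{F,j}$ are uniformly bounded below. By \eqref{pole}, their multiplier ideals are trivial and we may take $A_j=1/\delta_j$. Since $\cJ(h_F)$ is trivial where $s\neq0$, we may take $B_j=1$. Thus $\varepsilon_jA_jB_j=1/j$.
\end{proof}

The proof of the main theorem also shows that cohomology classes are determined by their restrictions to certain small open sets.

\begin{prop}\label{restriction}
In Corollary \ref{tf}{\rm(1)}, let $X$ be holomorphically convex. Let $\sigma$ be a smooth real function on $X$ with $\Theta(h_j)\Nak\ii\partial\sigma\wedge\db\sigma-\varepsilon_j\omega$ outside $Z_j$. Then the restriction map
$$
H^q(X,K_X\otimes\cF)\to H^q(\sigma^{-1}(I),K_X\otimes\cF)
$$
is injective for every open interval $I$ that meets $\sigma(X)$.
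\end{prop}

\begin{proof}
We may assume that $q\geq1$, that $\varepsilon_jA_j^2\to0$, and that $f$ is the Remmert reduction. Suppose $u=\db w$ on $\sigma^{-1}(I)$, with $w\in A^{n,q-1}(\sigma^{-1}(I),\cF)$. Take $x$ with $\sigma(x)\in I$, and take $W\ni f(x)$. Let $\chi$ have compact support in $I$ and equal $1$ near $\sigma(x)$. Multiply $w$ by a function of $\sigma$ with compact support in $I$ that equals $1$ near the support of $\chi$.

Propositions \ref{holo} and \ref{vanish} now apply with $B_j=A_j$. They show that the section $[u]$ of $R^qf_*(K_X\otimes\cF)$ vanishes on a non-empty open subset of $Y$. This sheaf is torsion-free and $Y$ is irreducible, so $[u]=0$.
\end{proof}

\section{Examples: optimality and a nef line bundle}\label{s5}

The first two examples prove Theorem \ref{sharp}. Fix $A\geq B\geq1$. On fixed data $(X,E,\cF,L,s)$ for which injectivity fails, we construct a metric with the following properties:
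\begin{itemize}
\item it satisfies (i), with $h_0$ independent of $A$ and $B$;
\item it satisfies (ii) and (iii) with error at most $\omega/(AB)$;
\item the integrals in (iv) are $O(A)$ and $O(B)$, uniformly in $A$ and $B$.
\end{itemize}
If (v) fails, then $\inf\varepsilon_jA_jB_j>0$. So it is enough to take $(A,B)=(A_j,B_j)$ and multiply $\omega$ by a constant. Below, $\omega_z=\ii\partial\db\log(1+|z|^2)$ is the Fubini--Study form in the variable $z$.

\begin{ex}[A line bundle]\label{ex1}
Let $X=\mathbb P^1_z\times\{|t|<1\}$ with $\omega=\omega_z+\ii dt\wedge d\bar t$, and let $f=t$. Let $E=\cO_{\mathbb P^1}(1)$ and $\cF=E\otimes\mathfrak m$, where $\mathfrak m$ is the ideal of the point $z=t=0$. Let $L$ be trivial and $s=t$. All direct images of $K_X\otimes E$ vanish. Hence $R^1f_*(K_X\otimes\cF)\simeq\mathbb C$, and $\times s$ is zero on it.

Put $\delta=1/(2A)$ and $\gamma=\delta/B\leq1/2$. Give $E$ the metric $h=e^{-\varphi}$, where
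$$
\varphi=(1-\delta)\log|t|^2+(1+\gamma)\log(|z|^2+|t|^{2B})-\gamma\log(1+|z|^2).
$$
It is smooth for $t\neq0$. We have $\varphi\leq\log(1+|z|^2)$ and $\Theta(h)\geq-\gamma\omega_z$.

Near points with $z\neq0$, including $z=\infty$, the metric is uniformly comparable to $|t|^{-2+2\delta}$. For $|z|<1$ we have $|z|^2e^{-\varphi}\leq2|z|^{-1}|t|^{-2+2\delta}$. The corresponding integrals are $O(A)$, and they are $O(1)$ on $\{|t|>c\}$.

It remains to treat the sections $t$ and $1$ near $z=0$. With $a=|t|^{2B}$ and $0<R\leq1$, integration in $z$ gives
$$
\int_{|z|<R}\frac{|t|^{2\delta}}{(|z|^2+a)^{1+\gamma}}
=\frac\pi\gamma\Big(1-\Big(\frac a{R^2+a}\Big)^\gamma\Big)
\leq\pi\Big(\log2+B\log\frac1{|t|^2}\Big).
$$
Hence the integral of $|t|^2e^{-\varphi}$ is $O(B)$. The middle expression tends to $\pi/\gamma$ as $t\to0$, so $e^{-\varphi}$ is not integrable at the origin. Thus $\cO(E,h)=\cF$, and (iv) holds. This proves Theorem \ref{sharp}(a).
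\end{ex}

\begin{ex}[A locally free sheaf on a projective surface]\label{ex2}
Let $X=\mathbb P^1_z\times\mathbb P^1_t$ and $\omega=\omega_z+\omega_t$. Give each $\cO(k,l)$ its Fubini--Study metric. Let $L=\cO(0,1)$, and choose a nonzero section $s$ with $x:=\log|s|^2\leq-1$.

Let $\xi$ be an $SU(2)$-invariant $(0,1)$-form of pointwise norm one on $\mathbb P^1_z$, with values in $\cO(-2)$. It is parallel and generates $H^1(\mathbb P^1,\cO(-2))$. The form $\beta=s\xi$ defines an extension
$$
0\to E_1=\cO(0,3)\to E\to E_2=\cO(2,2)\to0.
$$
The long exact sequence gives
$$
H^1(X,K_X\otimes E\otimes L^k)\simeq H^0(\mathbb P^1,\cO(k+1))/sH^0(\mathbb P^1,\cO(k))\simeq\mathbb C
$$
for $k=0,1$. The map $\times s$ between these two groups is zero.

Put $\delta=1/A$ and $P=e^{\delta x}$. On the smooth bundle $E=E_1\oplus E_2$, let $h$ be the orthogonal sum of the Fubini--Study metrics multiplied by
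$$
e^{-(1-\delta)x}\quad\text{and}\quad B(1-P)/\delta,
$$
respectively. The first factor is at least $1$ and has integral $O(A)$. The second lies between $B/2$ and $B|x|$. Both are $O(B)$ on $\{|s|>c\}$. Hence (i) and (iv) hold with $\cF=\cO(E)$.

We compute the curvature where $s\neq0$. Since $x\leq-1$, we have $\delta P/(1-P)\leq1$. Put
$$
G=|\beta|^2_h=\frac{\delta P}{B(1-P)}\leq1,\qquad
Q=|\partial\log G|=\frac{\delta|\partial x|}{1-P}.
$$
Because $\xi$ is parallel, $D'\beta=\partial\log G\wedge\beta$. The curvature forms of $E_1$ and $E_2$ are
$$
(2+\delta)\omega_t\quad\text{and}\quad
2\omega_z+\Big(2-\frac{\delta P}{1-P}\Big)\omega_t+\frac{\delta^2P}{(1-P)^2}\ii\partial x\wedge\db x.
$$
In the curvature of the extension, the diagonal blocks are these forms plus $G\omega_z$ and minus $G\omega_z$, respectively. The off-diagonal blocks are given by $D'\beta$ and its adjoint.

Let a tensor in $T_X\otimes E$ have components $\tau_{z1},\tau_{z2},\tau_{t1},\tau_{t2}$ in unitary frames. The Nakano form of $\Theta(h)-\omega_t$ on it is at least
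$$
G|\tau_{z1}|^2-2\sqrt G\,Q|\tau_{z1}||\tau_{t2}|+PQ^2|\tau_{t2}|^2
\geq\Big(G-\frac GP\Big)|\tau_{z1}|^2=-\frac{|\tau_{z1}|^2}{AB}.
$$
So (ii) and (iii) hold with $b=1$ and error $\omega/(AB)$. This proves Theorem \ref{sharp}(b).
\end{ex}

The last example satisfies our hypotheses although its sheaf does not come from a semi-positive metric on the given line bundle.

\begin{ex}[{cf.~\cite[Example 1.7]{DPS94}, \cite[Example 5.1]{F}}]
Let $\mathcal E$ be the non-split extension of $\cO_C$ by $\cO_C$ on an elliptic curve $C$. Let $S=\mathbb P(\mathcal E)$, and let $D=\{s_D=0\}$ be the section with $\cO_S(D)=\cO_S(1)$. This bundle is nef. By \cite{DPS94}, every semi-positive singular metric on it has multiplier ideal $\cO_S(-D)$.

Represent the extension by a constant $(0,1)$-form. Give the subbundle and the quotient the constant metrics $1$ and $1/\varepsilon$, where $0<\varepsilon\leq1$. The resulting metric on $\mathcal E$ has curvature $O(\varepsilon)$. The quotient metric $h_\varepsilon$ on $\cO_S(1)$ therefore has curvature at least $-C\varepsilon\omega_S$, for a fixed K\"ahler form $\omega_S$. Explicitly,
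$$
h_\varepsilon=\frac{h_1}{|s_D|^2_{h_1}+\varepsilon(1-|s_D|^2_{h_1})}\geq h_1.
$$

Let $\pi\colon X\to S$ be a holomorphic map from a K\"ahler manifold such that $\pi^*D$ is a reduced simple normal crossing divisor. The local integrals of $\pi^*h_\varepsilon$ are $O(|\log\varepsilon|^n)$ as $\varepsilon\to0$. By Corollary \ref{tf}, the sheaves
$$
R^qf_*(K_X\otimes E\otimes\pi^*\cO_S(D))
$$
are torsion-free for every Nakano semi-positive $E$ and every proper surjection $f\colon X\to Y$. This holds whether or not the strata of $\pi^*D$ dominate $Y$.
\end{ex}

Example \ref{ex1} has a non-trivial multiplier ideal, and Example \ref{ex2} has rank two. They leave the following case undecided.

\begin{ques}
If $E$ is a line bundle and $\cF=\cO(E)$, does Corollary \ref{tf}(1) hold under the weaker condition $\liminf\varepsilon_jA_j=0$?
\end{ques}

\end{document}
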